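\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\PS}{\mathcal{P}_{\Sigma}}
\newcommand{\PSf}{\mathcal{P}_{\Sigma,f}}
\newcommand{\sh}{\mathcal{H}^{\mathrm{st}}}
\newcommand{\Ex}{\mathbf{Ex}_{\infty}}
\newcommand{\St}{\mathbf{St}_{\infty}}
\newcommand{\Spcn}{\mathbf{Sp}^{\mathrm{cn}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rex}{\mathrm{rex}}
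\newcommand{\op}{\mathrm{op}}
\newcommand{\oo}{\texorpdfstring{$\infty$}{infinity}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title[The embedding into the stable hull]{A short proof of the embedding
theorem for exact \oo-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klemenc proved that every small exact $\infty$-category has a universal exact
functor to a stable $\infty$-category, and that this functor is fully faithful,
reflects exact sequences and has extension-closed image. We derive this theorem
from Verdier's calculus of fractions and one factorization property of acyclic
objects, which is proved by descending induction. The argument needs no
sheaves, no t-structures, no abelian category of effaceable functors and none
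of the usual diagram lemmas for exact categories.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the Gabriel--Quillen theorem, a small exact category can be realized as an
extension-closed subcategory of an abelian category; see
\cite[Th.~A.7.1]{TT} and \cite[App.~A]{Keller}. For Barwick's exact
$\infty$-categories \cite{Barwick}, the role of the abelian category is taken
by a stable $\infty$-category, and there is a universal choice. Write $\Ex$ for
the $\infty$-category of small exact $\infty$-categories and $\St$ for its full
subcategory of stable ones. The following is the main theorem of
\cite{Klemenc}. We give a new proof, which is completed in
Section~\ref{sec:properties}.

\begin{theorem}[Klemenc]\label{thm:main}
The inclusion $\St\hookrightarrow\Ex$ has a left adjoint $\sh$, given by the
stable hull of Definition~\ref{def:hull}. For each $\cE\in\Ex$, the unit
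$\eta\colon\cE\to\sh(\cE)$ has the following properties.
\begin{enumerate}
\item\label{main:ff} It is fully faithful.
\item\label{main:exact} It preserves and reflects exact sequences.
\item\label{main:ext} Its essential image is closed under extensions.
\end{enumerate}
\end{theorem}

As in \cite{Klemenc}, we obtain the adjunction from the stronger statement that
\[
\eta^*\colon\Fun^{\ex}(\sh(\cE),\cC)\longrightarrow\Fun^{\ex}(\cE,\cC)
\]
is an equivalence whenever $\cC$ is stable. When $\cE$ is an ordinary exact
category, Bunke, Cisinski, Kasprowski and Winges \cite{BCKW} had established
this universal property for the bounded derived $\infty$-category.

Klemenc's proof rests on the fact that effaceable functors are closed under
kernels, cokernels and extensions, which makes it possible to truncate acyclic
objects. This approach was developed further by Saunier and Winges \cite{SW}.
Nielsen and Winges \cite{NW} gave a second proof, based on sheafification and
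the localization theory of Grothendieck prestable $\infty$-categories. The
analogue for connective exact dg categories is due to Chen \cite{Chen}.

We keep Klemenc's construction. Thus $\sh(\cE)=\cK/\cN$, where $\cK$ is the
stable $\infty$-category freely generated by the additive $\infty$-category
underlying $\cE$, and $\cN$ is generated by the total cofibers $A_\sigma$ of
the exact sequences $\sigma$. Our observation is that the objects of $\cN$ need
not be truncated. A morphism $z\to X$ with $z\in\cE$ and $X\in\cN$ vanishes on
$y$ for some exact sequence
$\sigma=(x\rightarrowtail y\twoheadrightarrow z)$. The obstruction to factoring
it through $A_\sigma$ is a morphism $\Sigma x\to X$, so we meet the same
problem one degree higher. Since $X$ is bounded, the process stops. This is
Proposition~\ref{prop:key}, and full faithfulness follows from it by a short
calculation with fractions.

The results we quote are stated in Section~\ref{sec:stable}. None of them
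involves an exact structure, and all of them are also used in \cite{Klemenc}.
Everything about exact $\infty$-categories is proved from the axioms.
Section~\ref{sec:comparison} compares the argument with the earlier ones.

\section{Preliminaries}

Our references for $\infty$-categories are \cite{HTT,HA}. The superscripts
$\ex$, $\rex$, $\sqcup$ and $\times$ on $\Fun$ select the functors which are
exact, preserve finite colimits, preserve finite coproducts and preserve finite
products, respectively. We do not distinguish small from essentially small.

\subsection{Stable \oo-categories and additive presheaves}\label{sec:stable}

In a stable $\infty$-category, $\hom(X,Y)$ denotes the mapping spectrum and
$[X,Y]$ its group of components, so that $\pi_n\hom(X,Y)=[\Sigma^nX,Y]$.
Equations between morphisms are read in the homotopy category.

\begin{prop}[{\cite[Th.~I.3.3]{NS}}]\label{prop:verdier}
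Let $\cN$ be a full stable subcategory of a small stable $\infty$-category
$\cK$, and let $q\colon\cK\to\cK/\cN$ be the localization at the morphisms with
cofiber in $\cN$. Then $\cK/\cN$ is small and stable, $q$ is exact, and the
following hold.
\begin{enumerate}
\item\label{v:univ} For stable $\cC$, restriction along $q$ identifies
$\Fun^{\ex}(\cK/\cN,\cC)$ with the full subcategory of $\Fun^{\ex}(\cK,\cC)$
on the functors which vanish on $\cN$.
\item\label{v:roof} Every morphism $qZ\to qT$ equals $q(s)^{-1}q(g)$ for some
$g\colon Z\to Y$ and some $s\colon T\to Y$ with $\cofib(s)\in\cN$.
\item\label{v:zero} If $q(g)=0$, then $g$ factors through an object of $\cN$.
\end{enumerate}
\end{prop}

Parts (\ref{v:roof}) and (\ref{v:zero}) are Verdier's calculus of fractions
\cite{Verdier}. They result from applying $\pi_0$ to the filtered colimit
formula
$\Map(qZ,qT)\simeq\colim_{X\in\cN_{/T}}\Map(Z,\cofib(X\to T))$ of \cite{NS}.

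\begin{prop}[{\cite[Constr.~C.1.1.1, Prop.~C.1.1.7]{SAG}}]\label{prop:sw}
For a small pointed $\infty$-category $\cD$ with finite colimits, put
\[
\SW(\cD)=\colim\bigl(\cD\xrightarrow{\Sigma}\cD\xrightarrow{\Sigma}\cdots\bigr).
\]
This $\infty$-category is small and stable, and restriction to the first term
is an equivalence $\Fun^{\ex}(\SW(\cD),\cC)\simeq\Fun^{\rex}(\cD,\cC)$ for all
stable $\cC$.
\end{prop}

By an \emph{additive} $\infty$-category we mean one with finite products,
finite coproducts and an additive homotopy category. For a small additive
$\cA$, let $\PS(\cA)$ consist of the presheaves of spaces on $\cA$ which
preserve finite products. Let $\PSf(\cA)\subseteq\PS(\cA)$ be the closure of
the representables under finite colimits. It is small, because $\cA$ is small
and $\PS(\cA)$ is locally small.

\begin{prop}\label{prop:presheaves}
The following hold for every small additive $\cA$.
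\begin{enumerate}
\item\label{p:univ} If $\cC$ has finite colimits, the Yoneda embedding induces
an equivalence $\Fun^{\rex}(\PSf(\cA),\cC)\simeq\Fun^{\sqcup}(\cA,\cC)$
\cite[Prop.~5.3.6.2 and its proof]{HTT}.
\item\label{p:spectra} Composition with $\Omega^\infty$ is an equivalence
$\Fun^{\times}(\cA^{\op},\Spcn)\simeq\PS(\cA)$, where $\Spcn$ denotes
connective spectra \cite[Prop.~C.1.5.7 and its proof]{SAG}.
\end{enumerate}
\end{prop}

\subsection{Exact \oo-categories}

\begin{definition}[\cite{Barwick}]\label{def:exact}
An \emph{exact $\infty$-category} is an additive $\infty$-category $\cE$ with
two subcategories, of \emph{cofibrations} ($\rightarrowtail$) and
\emph{fibrations} ($\twoheadrightarrow$), subject to three axioms.
\begin{enumerate}
\item For all $x$, the morphism $0\to x$ is a cofibration and $x\to0$ is a
fibration.
\item Cofibrations have pushouts along arbitrary morphisms, and these are again
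cofibrations. The dual holds for fibrations.
\item A square is a pushout with a cofibration on top and a fibration on the
left exactly when it is a pullback with a cofibration at the bottom and a
fibration on the right.
\end{enumerate}
An \emph{exact sequence} $x\rightarrowtail y\twoheadrightarrow z$ is a square
\begin{equation}\label{eq:sigma}
\begin{tikzcd}
x \ar[r, tail, "i"] \ar[d] & y \ar[d, two heads, "p"] \\
0 \ar[r] & z
\end{tikzcd}
\end{equation}
which is both a pushout and a pullback. An \emph{exact functor} is one that
preserves zero objects, the two classes of morphisms, and the pushouts and
pullbacks of the second axiom.
\end{definition}

By the axioms, pushing out a cofibration $x\rightarrowtail y$ along $x\to0$
produces an exact sequence, and so does pulling back a fibration
$y\twoheadrightarrow z$ along $0\to z$. Equivalences are pushouts and pullbacks
of $0\to0$, so they belong to both classes. In particular, a square equivalent
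to an exact sequence is an exact sequence.

A stable $\infty$-category is made exact by putting all morphisms in both
classes. Its exact sequences are then the cofiber sequences, and exactness of a
functor between stable $\infty$-categories has its usual meaning. The mapping
spaces of $\Ex$ are the maximal subgroupoids of the $\infty$-categories
$\Fun^{\ex}(-,-)$.

\begin{lemma}\label{lem:exact-functor}
Suppose that $\cE$ is exact and $\cC$ is stable. Then $F\colon\cE\to\cC$ is
exact precisely when it preserves finite coproducts and takes exact sequences
to cofiber sequences.
\end{lemma}

\begin{proof}
Binary coproducts and exact sequences are pushouts of cofibrations, so the
conditions are necessary. Assume that they hold. Then $F$ preserves zero
objects, and it trivially preserves cofibrations and fibrations. Extend a given
pushout of a cofibration, shown on the left, by a second pushout:
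\[
\begin{tikzcd}
x \ar[r] \ar[d, tail] & x' \ar[r] \ar[d, tail] & 0 \ar[d] \\
y \ar[r] & y' \ar[r] & z.
\end{tikzcd}
\]
The right square and the outer rectangle are exact sequences, so their images
in $\cC$ are pullbacks. The image of the left square is therefore a pullback,
hence a pushout. Pullbacks of fibrations are treated dually.
\end{proof}

\section{The stable \oo-category of finite additive presheaves}

From now on, $\cE$ is a small exact $\infty$-category and
$\cK=\SW(\PSf(\cE))$. The next proposition contains all that we use about
$\cK$.

\begin{prop}\label{prop:K}
The composite $h\colon\cE\to\PSf(\cE)\to\cK$ is fully faithful, and
$h^*\colon\Fun^{\ex}(\cK,\cC)\to\Fun^{\sqcup}(\cE,\cC)$ is an equivalence for
all stable $\cC$. Moreover,
\begin{equation}\label{eq:connective}
[ht,\Sigma^nhx]=0\qquad\text{for all $t,x\in\cE$ and $n>0$.}
\end{equation}
\end{prop}

\begin{proof}
The statement about $h^*$ combines Propositions~\ref{prop:sw} and
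\ref{prop:presheaves}(\ref{p:univ}). Identify $\PS(\cE)$ with
$\Fun^{\times}(\cE^{\op},\Spcn)$. There suspension is computed objectwise, so
it is fully faithful. Thus $\cK$ is a sequential colimit along fully faithful
functors, and $\PSf(\cE)\to\cK$ is fully faithful. Hence so is $h$. By the
Yoneda lemma, $[ht,\Sigma^nhx]$ is $\pi_0$ of the $n$-fold suspension of a
connective spectrum, which vanishes for $n>0$.
\end{proof}

\begin{notation}
We drop $h$ and regard $\cE$ as a full subcategory of $\cK$. Suspensions,
cofibers and pushouts of objects of $\cE$ are formed in $\cK$ unless we say
otherwise. Note that an exact sequence of $\cE$ is usually not a cofiber
sequence in $\cK$.
\end{notation}

\subsection{Primitive acyclic objects}

\begin{definition}
Let $\sigma$ be an exact sequence as in \eqref{eq:sigma}, and put
$Q_\sigma=\cofib(p)$. Passing to vertical cofibers in $\sigma$ gives a morphism
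$u\colon\Sigma x\to Q_\sigma$. Its cofiber $A_\sigma$, the total cofiber of
$\sigma$, is the \emph{primitive acyclic object} of $\sigma$.
\end{definition}

We thus have cofiber sequences
\begin{equation}\label{eq:triangles}
y\xrightarrow{\ p\ }z\xrightarrow{\ c\ }Q_\sigma
\qquad\text{and}\qquad
\Sigma x\xrightarrow{\ u\ }Q_\sigma\xrightarrow{\ v\ }A_\sigma .
\end{equation}

\begin{lemma}\label{lem:primitive}
For every exact sequence $\sigma$ and every $t\in\cE$,
\[
[\Sigma^nt,A_\sigma]=0\quad\text{if $n\neq0$},
\qquad
[\Sigma^nA_\sigma,t]=0\quad\text{if $n\neq-2$}.
\]
\end{lemma}

\begin{proof}
Each of $\hom(t,\sigma)$ and $\hom(\sigma,t)$ is a square of spectra of the
form
\[
\begin{tikzcd}
U \ar[r] \ar[d] & V \ar[d] \\
0 \ar[r] & W.
\end{tikzcd}
\]
Its entries are connective by \eqref{eq:connective}. It becomes a pullback
after applying $\Omega^\infty$, because $\sigma$ is a pullback and a pushout in
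$\cE$. So $U\to\fib(V\to W)$ is an isomorphism on $\pi_n$ for $n\geq0$. In
negative degrees its source has no homotopy, and its target has homotopy only
in degree $-1$. Its fiber, the total fiber of the square, is therefore
concentrated in degree $-2$. The total cofiber is the double suspension of the
total fiber, so it is concentrated in degree $0$.

It remains to note that $\hom(t,A_\sigma)$ is the total cofiber of
$\hom(t,\sigma)$, and that $\hom(A_\sigma,t)$ is the total fiber of
$\hom(\sigma,t)$.
\end{proof}

\subsection{Acyclic objects}

\begin{definition}
Let $\cN\subseteq\cK$ be the smallest full stable subcategory, closed under
equivalences, which contains every $A_\sigma$. Its objects are called
\emph{acyclic}. We call an acyclic object $B$ \emph{negligible} if
\[
[B,t]=0=[B,\Sigma t]\qquad\text{for all $t\in\cE$.}
\]
\end{definition}

Negligible objects are closed under extensions. By Lemma~\ref{lem:primitive},
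they include $\Sigma^nA_\sigma$ for all $n\geq0$.

\begin{lemma}\label{lem:acyclic}
Every acyclic object $X$ has the following two properties.
\begin{enumerate}
\item\label{a:bounded} There is an $m$ such that $[\Sigma^nt,X]=0$ for all
$n\geq m$ and all $t\in\cE$.
\item\label{a:efface} For all $n\in\mathbb{Z}$, $t\in\cE$ and
$f\colon\Sigma^nt\to X$, some fibration $r\colon t'\twoheadrightarrow t$
\emph{kills} $f$, meaning that $f\circ\Sigma^nr=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties hold for $0$ and are invariant under $\Sigma^{\pm1}$. They also
pass from $X'$ and $X''$ to an extension $X'\to X\to X''$. This is clear for
(\ref{a:bounded}). For (\ref{a:efface}), choose a fibration $r_1$ which kills
the composite of $f$ with $X\to X''$. Then $f\circ\Sigma^nr_1$ lifts to $X'$.
If $r_2$ kills the lift, then the fibration $r_1r_2$ kills $f$.

So we may assume that $X=A_\sigma$. Lemma~\ref{lem:primitive} gives
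(\ref{a:bounded}), as well as (\ref{a:efface}) for $n\neq0$. Let
$f\colon t\to A_\sigma$. Since $[t,\Sigma^2x]=0=[t,\Sigma y]$, the sequences
\eqref{eq:triangles} show that $f=vcg$ for some $g\colon t\to z$. Let $r$ be
the pullback in $\cE$ of $p$ along $g$. Then $gr$ factors through $p$, and
$cp=0$ gives $fr=0$.
\end{proof}

We come to the central step.

\begin{prop}\label{prop:key}
Let $X$ be acyclic. For $n\geq0$ and $z\in\cE$, every morphism
$f\colon\Sigma^nz\to X$ factors through a negligible object.
\end{prop}

\begin{proof}
We fix $X$ and use descending induction on $n$, for all $z$ at once. For large
$n$ we have $f=0$ by Lemma~\ref{lem:acyclic}(\ref{a:bounded}).

Assume the claim for $n+1$. By Lemma~\ref{lem:acyclic}(\ref{a:efface}), there
is an exact sequence $\sigma=(x\rightarrowtail y\twoheadrightarrow z)$ whose
fibration kills $f$. Hence $f$ factors through a morphism
$f'\colon\Sigma^nQ_\sigma\to X$. By induction,
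$f'\circ\Sigma^nu\colon\Sigma^{n+1}x\to X$ factors through a negligible object
$B'$. Therefore $f'$, and with it $f$, factors through the pushout
\[
\begin{tikzcd}
\Sigma^{n+1}x \ar[r, "\Sigma^nu"] \ar[d] & \Sigma^nQ_\sigma \ar[d] \\
B' \ar[r] & B.
\end{tikzcd}
\]
The two rows have the same cofiber, so there is a cofiber sequence
$B'\to B\to\Sigma^nA_\sigma$. As $n\geq0$, its outer terms are negligible, and
hence so is $B$.
\end{proof}

\section{The stable hull}

\begin{definition}[\cite{Klemenc}]\label{def:hull}
The \emph{stable hull} of $\cE$ is the small stable $\infty$-category
$\sh(\cE)=\cK/\cN$. We write $q\colon\cK\to\sh(\cE)$ for the quotient functor
and $\eta$ for its restriction to $\cE$.
\end{definition}

\subsection{Properties of the stable hull}\label{sec:properties}

\begin{prop}\label{prop:universal}
The functor $\eta$ is exact, and
$\eta^*\colon\Fun^{\ex}(\sh(\cE),\cC)\to\Fun^{\ex}(\cE,\cC)$ is an equivalence
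for all stable $\cC$.
\end{prop}

\begin{proof}
For an exact functor $F\colon\cK\to\cC$, the object $F(A_\sigma)$ is the total
cofiber of $F(\sigma)$. So $F$ vanishes on $\cN$ if and only if it takes every
exact sequence of $\cE$ to a cofiber sequence. By
Lemma~\ref{lem:exact-functor}, the equivalence
$\Fun^{\ex}(\cK,\cC)\simeq\Fun^{\sqcup}(\cE,\cC)$ of Proposition~\ref{prop:K}
thus matches the functors vanishing on $\cN$ with the exact functors on $\cE$.
In particular, $\eta$ is exact. Now apply
Proposition~\ref{prop:verdier}(\ref{v:univ}).
\end{proof}

\begin{prop}\label{prop:ff}
For all $z,t\in\cE$, the map $\Map(z,t)\to\Map(\eta z,\eta t)$ is an
equivalence.
\end{prop}

\begin{proof}
This map is obtained by applying $\Omega^\infty$ to
$\hom(z,t)\to\hom(qz,qt)$. We must therefore show that
\[
q\colon[\Sigma^nz,t]\longrightarrow[q\Sigma^nz,qt]
\]
is bijective for $n\geq0$.

An element of the kernel factors through an acyclic object by
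Proposition~\ref{prop:verdier}(\ref{v:zero}), hence through a negligible object
$B$ by Proposition~\ref{prop:key}. It vanishes because $[B,t]=0$.

By Proposition~\ref{prop:verdier}(\ref{v:roof}), an element of the target has
the form $q(s)^{-1}q(g)$, where $g\colon\Sigma^nz\to Y$ and
\[
t\xrightarrow{\ s\ }Y\xrightarrow{\ d\ }X
\]
is a cofiber sequence with $X$ acyclic. Use Proposition~\ref{prop:key} to
factor $dg$ as $\Sigma^nz\xrightarrow{a}B\xrightarrow{b}X$ with $B$ negligible.
Since $[B,\Sigma t]=0$, we have $b=db'$ for some $b'\colon B\to Y$. Then
$d(g-b'a)=0$, so $g-b'a=sg'$ for some $g'\colon\Sigma^nz\to t$. As
$qB\simeq0$, it follows that $q(s)^{-1}q(g)=q(g')$.
\end{proof}

The idea of the next proof, to exhibit a given extension as a pushout of an
exact sequence, goes back to the classical case \cite[App.~A]{Keller}. It is
also used in \cite{Klemenc,NW}.

\begin{prop}\label{prop:extensions}
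Let $\tau=(\eta x\to W\to\eta z)$ be a cofiber sequence in $\sh(\cE)$ with
$x,z\in\cE$. Then $\tau$ is equivalent, as a square, to $\eta(\sigma)$ for some
exact sequence $\sigma$ of $\cE$.
\end{prop}

\begin{proof}
Write the connecting morphism $\delta\colon qz\to q\Sigma x$ as
$q(s)^{-1}q(g)$, where $g\colon z\to Y$ and $s\colon\Sigma x\to Y$ has acyclic
cofiber. By Lemma~\ref{lem:acyclic}(\ref{a:efface}), there is an exact sequence
$x'\rightarrowtail y'\twoheadrightarrow z$ whose fibration $p'$ kills
$z\to Y\to\cofib(s)$. Then $gp'$ lifts to $\Sigma x$, so $gp'=0$ by
\eqref{eq:connective}. Hence $\delta\circ\eta(p')=0$, and $\eta(p')$ lifts to
$W$. Since $\eta$ is exact, passing to fibers over $\eta z$ gives a morphism of
cofiber sequences
\[
\begin{tikzcd}
\eta x' \ar[r] \ar[d] & \eta y' \ar[r, "\eta(p')"] \ar[d]
  & \eta z \ar[d, equal] \\
\eta x \ar[r] & W \ar[r] & \eta z.
\end{tikzcd}
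\]
The left square induces an equivalence on horizontal cofibers, so it is a
pushout. By Proposition~\ref{prop:ff}, its left edge is $\eta(f)$ for some
$f\colon x'\to x$.

Let $i\colon x\rightarrowtail y$ be the pushout in $\cE$ of
$x'\rightarrowtail y'$ along $f$, and let $\sigma$ be the exact sequence
beginning with $i$. As $\eta$ preserves this pushout, the arrow $\eta x\to W$
is equivalent to $\eta(i)$. A cofiber sequence is determined up to equivalence
by its first arrow, so $\tau\simeq\eta(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to maximal subgroupoids in Proposition~\ref{prop:universal}, we see
that
\[
\eta^*\colon\Map_{\Ex}(\sh(\cE),\cC)\longrightarrow\Map_{\Ex}(\cE,\cC)
\]
is an equivalence for all $\cC\in\St$. By the objectwise criterion for adjoints
\cite[Prop.~5.2.7.8]{HTT}, the stable hulls assemble into a left adjoint of
$\St\hookrightarrow\Ex$ with unit $\eta$.

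Part (\ref{main:ff}) is Proposition~\ref{prop:ff}, and (\ref{main:ext}) follows
from Proposition~\ref{prop:extensions}. Being exact, $\eta$ preserves exact
sequences. Finally, let $\rho$ be a square in $\cE$ such that $\eta(\rho)$ is a
cofiber sequence. Proposition~\ref{prop:extensions} gives an exact sequence
$\sigma$ with $\eta(\rho)\simeq\eta(\sigma)$. Since $\eta$ is fully faithful,
$\rho\simeq\sigma$, so $\rho$ is an exact sequence. This proves
(\ref{main:exact}).
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:comparison}

The objects $\cK$, $A_\sigma$ and $\cN$ are Klemenc's, and the computations in
Lemma~\ref{lem:primitive} appear in another form in \cite{Klemenc}.
Lemma~\ref{lem:exact-functor} is the easy case, with stable target, of a
criterion proved there. The condition in
Lemma~\ref{lem:acyclic}(\ref{a:efface}) is the effaceability familiar from the
classical embedding theorem \cite{TT,Keller}; it is called weak effaceability
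in \cite{NW}. What we have not found in the literature is the inductive proof
of Proposition~\ref{prop:key}, together with the resulting direct proof of full
faithfulness.

The acyclic objects are known to carry a bounded t-structure whose heart
consists of the $A_\sigma$; see \cite{SW} and the references there. Granting
this, Proposition~\ref{prop:key} holds with $B=\tau_{\geq n}X$. However, to
show that truncations of acyclic objects are acyclic, \cite{Klemenc} first
proves that the $A_\sigma$ are closed under kernels, cokernels and extensions,
using diagram lemmas for exact $\infty$-categories. The proof there then
introduces a second localization, of $\PSf(\cE)$, determines its universal
property, and shows that it is prestable and embeds in $\sh(\cE)$. We avoid all
of these steps by asking only for some negligible $B$, which may depend on $f$.
The two properties needed to find one pass to extensions, so they can be
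checked on the generators $A_\sigma$.

In \cite{NW}, left exact presheaves are identified with additive sheaves for
the topology generated by the fibrations. That proof uses the left exactness of
$\infty$-categorical sheafification, its compatibility with additive
presheaves, the theory of localizing subcategories of Grothendieck prestable
$\infty$-categories, and Quillen's obscure axiom. It also yields a presentable
version of the embedding, which we do not address. For Theorem~\ref{thm:main},
none of these tools is needed.

\end{document}
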